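\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\newtheorem*{mainresult}{Main Result}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\newcommand{\nod}{\mathrm{nod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
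\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\br}{br}

\begin{document}

\title[Smyth's compactifications via Weierstrass equations]
{Smyth's compactifications of $\mathcal{M}_{1,n}$\\ via Weierstrass equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smyth's theorem that $(m,\cA)$-stable curves of genus one form a proper irreducible Deligne--Mumford stack over $\ZZ[1/6]$. A log canonically polarized Gorenstein degeneration of a pointed elliptic curve is determined by a single real number, which measures its generating differential. Stability holds for exactly one value of this number, and we give that value by a formula in Weierstrass coordinates. The limit is obtained by normalizing $\PP^1$ along a sum of $\wp$-functions and then blowing up intersections of sections. The proof treats all weights at once, and uses no semistable reduction, contractibility criterion or logarithmic geometry.
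\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Why Weierstrass equations?}
The theory of curves of genus one begins with a normal form.

\begin{thm}[Weierstrass; see {\cite[\S2.2]{KM}}]
Let $E$ be a smooth projective curve of genus one over a field in which $6$ is invertible, let $\omega\neq0$ be a regular differential, and let $P$ be a rational point. There are unique functions $x_P,y_P$, regular away from $P$ and with poles of orders two and three at $P$, such that
\[
y_P^2=x_P^3+\alpha x_P+\beta,\qquad \omega=dx_P/2y_P
\]
for some constants $\alpha,\beta$.
\end{thm}

Translations preserve $\omega$, so $\alpha$ and $\beta$ are independent of $P$, and the functions $x_P$ are translates of one another. Over a discretely valued field, every multiple of $\omega$ that makes the constants integral gives a degeneration of $E$ to a plane cubic. One usually keeps only the minimal equation. The aim of this paper is to show that the non-minimal equations lead to a direct proof of the main theorem of Smyth \cite{Smyth}. We first recall his definitions.

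\begin{defn}[Elliptic points]
A point of a curve over an algebraically closed field $k$ is an \emph{elliptic $l$-fold point} if its complete local ring is isomorphic to
\[
\begin{cases}
k[[x,y]]/(y^2-x^3) & l=1,\\
k[[x,y]]/(y^2-yx^2) & l=2,\\
k[[x,y]]/(x^2y-xy^2) & l=3,\\
k[[x_1,\dots,x_{l-1}]]/(x_hx_i-x_hx_j : h,i,j\text{ distinct}) & l\geq4.
\end{cases}
\]
\end{defn}

\begin{defn}[$(m,\cA)$-stability]
Let $1\le m<n$, and let $\cA=(a_1,\dots,a_n)$ be rational numbers in $(0,1]$. Consider a reduced connected projective curve $C$ of arithmetic genus one with smooth points $p_1,\dots,p_n$, which may coincide. Write $\Sigma$ for the reduced divisor on these points. The pointed curve is \emph{$(m,\cA)$-stable} if
\begin{itemize}
\item[(S1)] every singular point is a node or an elliptic $l$-fold point with $l\le m$;
\item[(S2)] $|D\cap\overline{C\setminus D}|+|D\cap\Sigma|>m$ for all connected subcurves $D$ of arithmetic genus one;
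\item[(S3)] $H^0(C,\Omega_C^\vee(-\Sigma))=0$;
\item[(S4)] the markings at any one point have total weight at most $1$;
\item[(S5)] $\omega_C(\sum a_ip_i)$ is ample.
\end{itemize}
\end{defn}

Let $\SM_{1,\cA}(m)$ be the stack of flat, projective, finitely presented families over $\ZZ[1/6]$-schemes, with $n$ sections, whose geometric fibers are $(m,\cA)$-stable. When all weights are $1$, this is $\SM_{1,n}(m)$.

\begin{mainresult}[Smyth]
The stack $\SM_{1,\cA}(m)$ is Deligne--Mumford, irreducible, and proper over $\Spec\ZZ[1/6]$.
\end{mainresult}

The difficulty lies in the valuative criterion. Let $(E,p_1,\dots,p_n)$ be a smooth pointed curve over the fraction field $K$ of a discrete valuation ring $R$, and fix $\omega$. If $\cC$ is a Gorenstein model of $E$ with reduced special fiber, then $H^0(\cC,\omega_{\cC/R})=R\cdot\omega/u$ for some $u\in K^*$. We call $r=|u|$ the \emph{radius} of $\cC$. For $P,Q\in E(K)$ put
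\begin{equation}\label{E:distance}
\rho=\min\bigl(|\alpha|^{-1/4},|\beta|^{-1/6}\bigr),\qquad
d(P,Q)=\min\bigl(\rho,\,|x_P(Q)|^{-1/2}\bigr),
\end{equation}
with $d(P,P)=0$. We think of $d$ as a distance on $E(K)$.

The key observation is that $\cC$ maps to the Weierstrass cubic of $(E,P,\omega/u)$ whenever $P$ specializes to a smooth point. One reads two facts from these maps. Two markings specialize over the same point of the minimal genus one subcurve exactly when their distance is $<r$. They are separated by an elliptic singularity exactly when their distance is $>r$. Conditions (S1) and (S2) therefore become $r\ge r_m$ and $r\le r_m$, where
\begin{equation}\label{E:radius}
r_m=\max_{\substack{I\subset\{1,\dots,n\}\\ |I|=m+1}}\ \min_{\substack{i,j\in I\\ i\neq j}}d(p_i,p_j).
\end{equation}
It remains to see that there is exactly one model of each radius satisfying (S4) and (S5). To construct it, we normalize $\PP^1_R$ along a sum of the functions $u^2x_{p_i}$, and then blow up wherever too much weight has collected.

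For example, suppose that $\rho=1$ and that the distances among four markings are
\[
d(p_1,p_2)=\epsilon^2,\qquad d(p_i,p_3)=\epsilon\ \ (i\le2),\qquad d(p_i,p_4)=1\ \ (i\le3),
\]
with $\epsilon<1$. Then $(r_1,r_2,r_3)=(1,\epsilon,\epsilon^2)$. The $1$-stable limit is nodal. The $2$-stable limit has a tacnode separating $p_4$ from the other markings. The $3$-stable limit has a triple point whose branches carry $\{p_1,p_2\}$, $\{p_3\}$ and $\{p_4\}$.

Smyth's proof starts from a semistable model. He obtains a limit by alternately blowing up and contracting, proves uniqueness by classifying the semistable curves that can lie over an elliptic point, and adds weights by running a minimal model program. Ranganathan, Santos-Parker and Wise \cite{RSW} replace the iteration by the contraction of a disc in the tropicalization of a logarithmic curve. The idea that a radius governs the limit is theirs, and our $r$ is a multiplicative counterpart of their radius, defined without a nodal model. Such contractions are developed further by Bozlee \cite{Bozlee} and Neff \cite{Neff}. The logarithmic viewpoint has led to the larger families of compactifications in \cite{BKN,BB,BDP}.

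Closest to our method is the work of Lekili and Polishchuk \cite{LP}, who describe $\SM_{1,n}(n-1)$ by putting curves with a differential into normal form and rescaling the differential. Polishchuk \cite{Pol} uses the Weierstrass functions at one marking, evaluated at the others, as coordinates on moduli, and compares the resulting quotients with Smyth's spaces for $m\ge n-3$. What we add is the formula \eqref{E:radius} and the direct construction of the limit, for all $m$ and $\cA$. Obtaining models by normalizing in a finite cover is a classical device (see, for instance, \cite{LL}), and the comparison of log canonical rings in Section \ref{S:unique} is the standard one, as in \cite{Hassett}. The descriptions of individual curves in Lemmas \ref{L:core} and \ref{L:stable} and in the appendix are due in substance to Smyth. We prove them here, and assume no result from any of the papers on genus one just mentioned.

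\subsection{Outline of results}
Section 2 contains the two main steps. After describing Gorenstein curves of genus one, we map an arbitrary model to its Weierstrass cubics (Proposition \ref{P:projection}), and we construct a model of each radius (Proposition \ref{P:model}). In Section 3 we restate stability as a pair of inequalities, show that it defines an irreducible stack of finite type, and deduce the valuative criterion. Appendix A determines the singularities that can occur.

\subsection{Notation}\label{S:notation}
A \emph{curve} is reduced, connected and projective over an algebraically closed field $k$ of characteristic $\neq2,3$, and \emph{genus} means arithmetic genus. A point of the normalization of a pointed curve is \emph{distinguished} if its image is marked or singular. We write $\Delta=\Spec R$, where $R$ is a complete discrete valuation ring with residue field $k$, uniformizer $t$, fraction field $K$ and absolute value $|\cdot|$. Families $\cC,\cW,\cY$ over $\Delta$ have special fibers $C,W,Y$. A $K$-point $P$ is identified with the section it defines, and $\bar P$ is its specialization.

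Besides textbook algebraic geometry, including the smoothability of nodal curves and the local form $zw=t^e$ of a smoothing of a node, we use the following general facts.
\begin{itemize}
\item[(F1)] Flat proper finitely presented families of curves with $n$ sections form an algebraic stack, locally of finite type over $\ZZ[1/6]$, with separated quasi-compact diagonal (\cite{Hall}, \cite[Moduli of Curves]{Stacks}).
\item[(F2)] Let $\mathcal X$ be a Deligne--Mumford stack of finite type over $\ZZ[1/6]$, with separated quasi-compact diagonal, and let $\mathcal U$ be a dense open substack. Then $\mathcal X$ is proper if the following hold for every $R$ as above. Each $K$-point of $\mathcal U$ extends to an $R$-point of $\mathcal X$ after a finite extension of $K$. Each isomorphism over $K$ between two $R$-points with generic point in $\mathcal U$ extends over $R$ (\cite[\S4]{DM}, \cite[Ch.~7]{LMB}).
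\item[(F3)] For a morphism of finite type between noetherian schemes, the number of connected components of the geometric fibers is a constructible function \cite[9.7.9]{EGA}.
\item[(F4)] The stalk at $q$ of the dualizing sheaf of a curve consists of the rational differentials $\theta$ on the normalization such that $\sum_{q'\mapsto q}\Res_{q'}(f\theta)=0$ for all $f\in\sO_{C,q}$ \cite[\S5.2]{Conrad}.
\end{itemize}

\section{Geometry of Gorenstein models}

\subsection{The dualizing sheaf $\omega_C$}
We show in Appendix A that the complete local ring of the elliptic $l$-fold point is
\begin{equation}\label{E:ring}
O_l=\Bigl\{(f_i)\in\prod_{i=1}^lk[[s_i]] : f_1(0)=\dots=f_l(0),\ \ \sum_i f_i'(0)=0\Bigr\},
\end{equation}
and that its dualizing module is generated by $(ds_i/s_i^2)_i$. Let $Z_l$ be the curve obtained by imposing the same conditions on $l$ copies of $\PP^1$ with affine coordinates $s_i$.

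\begin{lemma}[Core and tails]\label{L:core}
A Gorenstein curve $C$ of genus one is the union of a \emph{core} $Z$ and disjoint \emph{tails}. The core is a smooth curve of genus one, a nodal ring of one or more rational curves, or some $Z_l$. Each tail is a nodal tree of projective lines, attached by a node to one smooth point of $Z$.

A nonzero section $\theta$ of $\omega_C$ vanishes exactly on the tails, and as a differential on $Z$ it generates $\omega_Z$. On the normalization of $Z$ it has simple poles over the nodes of $Z$, double poles over an elliptic point, and no other poles. Every connected subcurve of genus one contains $Z$.
\end{lemma}

\begin{proof}
For nodal $C$, the decomposition follows from the genus formula for the dual graph. Otherwise $C$ has an elliptic $l$-fold point $q$, by Proposition \ref{P:local}. Since $O_l$ has codimension $l$ in its normalization, the normalization of $C$ at $q$ has $\chi(\sO)=l$. It has at most $l$ connected components, each with $\chi(\sO)\le1$. So there are exactly $l$, all of genus zero, and by Proposition \ref{P:local} they are nodal trees of lines. The conditions in \eqref{E:ring} depend only on $s_i$ modulo $s_i^2$, so the $l$ lines through $q$ form a copy of $Z_l$.

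In the three cases, $\omega_Z$ is generated by an invariant differential, by $dz/z$ on each line (with $0$ glued to the next $\infty$), and by $(ds_i/s_i^2)_i$. By (F4), extension by zero gives a section of $\omega_C$, and it spans $H^0(C,\omega_C)\simeq k$. Similarly, if $D$ is a connected subcurve of genus one, a nonzero section of $\omega_D$ extends by zero to a multiple of $\theta$. Hence $Z\subset D$.
\end{proof}

We write $\tau:C\to Z$ for the map collapsing each tail to its attaching point, and $C^{\nod}$ for the open set of smooth points and nodes. For a component $F$ of $Z$, let $F^\circ$ be the set of points of $F$ at which $Z$ is smooth. If $Z=Z_l$, the connected components of $C^{\nod}$ are the $l$ sets $\tau^{-1}(F^\circ)$.

\subsection{Weierstrass models}
Fix a smooth, projective, geometrically connected curve $E$ of genus one over $K$ with a rational point, and a regular differential $\omega\ne0$. Define $\rho$ and $d$ by \eqref{E:distance}. Then $0<d(P,Q)\le\rho<\infty$ for $P\ne Q$, and $d$ is symmetric because $x_P$ is an even function.

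\begin{definition}
A \emph{model} is a flat projective scheme $\cC\to\Delta$ with generic fiber $E$ and reduced Gorenstein special fiber. Its \emph{radius} is $|u|$, where $\omega/u$ generates the $R$-module $H^0(\cC,\omega_{\cC/\Delta})$.
\end{definition}

A model is normal, and its special fiber is a curve of genus one. The generator $\omega/u$ is not divisible by $t$, so it restricts to a section $\theta$ as in Lemma \ref{L:core}. In particular, the radius can be computed at a generic point of the core.

Let $r=|u|\le\rho$ with $u\in K^*$. For $P\in E(K)$, the functions $X=u^2x_P$ and $Y=u^3y_P$ satisfy an equation with coefficients in $R$:
\[
Y^2=X^3+u^4\alpha X+u^6\beta,\qquad dX/2Y=\omega/u.
\]
This cubic is a model $\cW(P,r)\subset\PP^2_R$ of radius $r$ with integral special fiber. As a model, it depends only on $P$ and $r$. Its special fiber is cuspidal if and only if both coefficients vanish in $k$, that is, if and only if $r<\rho$. A point $Q\in E(K)$ specializes to the point at infinity $\bar P$ exactly when $|X(Q)|>1$. In the cuspidal case, it specializes to the cusp exactly when $|X(Q)|<1$. Thus on $\cW(P,r)$ we have
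\begin{equation}\label{E:cubic}
\begin{aligned}
\bar Q=\bar P&\iff d(P,Q)<r,\\
\bar Q\text{ is a cusp}&\iff d(P,Q)>r.
\end{aligned}
\end{equation}

\begin{proposition}[Projection to a cubic]\label{P:projection}
Let $\cC$ be a model of radius $r$. Let $P\in E(K)$ specialize to a smooth point of $C$, and let $F$ be the component of the core $Z$ containing $\tau(\bar P)$. Then $r\le\rho$, with equality if and only if $C$ is nodal. The identity of $E$ extends to a morphism
\[
\phi:\cC\to\cW=\cW(P,r),
\]
which collapses the tails, maps $F^\circ$ bijectively onto the smooth locus of $W$, and maps $Z\setminus F^\circ$ into the singular locus of $W$.
\end{proposition}

\begin{proof}
Suppose first that $\bar P\in Z$. Then $\theta(\bar P)\neq0$, so duality gives $H^1(C,\sO(j\bar P))=0$ for $j\ge1$. Hence $H^0(\cC,\sO(jP))$ is free of rank $j$, with reduction $H^0(C,\sO(j\bar P))$. This is all that the usual derivation of a Weierstrass equation requires. Choose $X\in H^0(\sO(2P))$ and $Y\in H^0(\sO(3P))$ whose reductions have poles of exact orders two and three. Then $1,X,Y,X^2,XY,X^3$ is a basis of $H^0(\sO(6P))$, and the coefficient of $X^3$ in $Y^2$ is a unit. After rescaling by units and completing the square and the cube, we have
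\[
Y^2=X^3+\alpha'X+\beta',\qquad\alpha',\beta'\in R.
\]
If $z$ is a local equation of $P$, then $z^2X$ and $z^3Y$ are units at $\bar P$. So $dX/2Y$, which is a $K$-multiple of $\omega$, generates $\omega_{\cC/\Delta}$ at $\bar P$. It follows that $dX/2Y=\omega/u$ with $|u|=r$. By uniqueness of the normal form, $X=u^2x_P$ and $Y=u^3y_P$. Therefore $r\le\rho$, and the sections $1,X,Y$, which generate $\sO(3P)$, define $\phi$.

The bundle $\sO(3P)$ has degree three on $F$ and degree zero on the other components. So $\phi$ maps $F$ birationally onto the cubic $W$ and collapses the others. On the common normalization of $F$ and $W$ we have $\theta=dX/2Y$. Apply Lemma \ref{L:core} to both $C$ and $W$. The poles of this differential are exactly the points over singular points of $Z$, and also exactly the points over singular points of $W$. Hence $F^\circ$ maps bijectively onto the smooth locus of $W$, and $F\setminus F^\circ$ maps to the singular locus. So does the rest of $Z$, since each connected component of $\overline{Z\setminus F}$ is collapsed and meets $F\setminus F^\circ$. Moreover, $C$ has an elliptic point if and only if $\theta$ has a double pole. This happens if and only if $W$ is cuspidal, which means $r<\rho$.

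For general $P$, Hensel's lemma gives $P'\in E(K)$ specializing to a point of $F$ at which $C$ is smooth. We have just constructed $\cC\to\cW(P',r)$, and it takes $\bar P$ to a smooth point. The case already proved, applied to the model $\cW(P',r)$, gives a morphism $\cW(P',r)\to\cW(P,r)$. This morphism is finite and birational with normal target, so it is an isomorphism. The composite is the required $\phi$.
\end{proof}

\begin{corollary}\label{C:distance}
Let $\cC$ be a model of radius $r$, and let $P,Q\in E(K)$ specialize to smooth points of $C$. Then
\begin{itemize}
\item[(1)] $\tau(\bar P)\ne\tau(\bar Q)$ if and only if $d(P,Q)\ge r$;
\item[(2)] $\bar P$ and $\bar Q$ lie in different connected components of $C^{\nod}$ if and only if $d(P,Q)>r$.
\end{itemize}
\end{corollary}

\begin{proof}
By the proposition, the first condition in (1) says that $\phi(\bar Q)\ne\phi(\bar P)$, and the first condition in (2) says that $\phi(\bar Q)$ is a cusp. Now use \eqref{E:cubic}.
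\end{proof}

\subsection{Models of given radius}

\begin{proposition}\label{P:model}
Let $P_1,\dots,P_n\in E(K)$ with $n\ge1$, and let $r\in|K^*|$ with $r\le\rho$. There is a model $\cY$ of radius $r$ whose special fiber has no tails, is smooth at every $\bar P_i$, and has some $\bar P_i$ on each component.
\end{proposition}

\begin{proof}
Replacing $\omega$ by $\omega/u$ divides $\rho$, $d$ and all radii by $|u|$, so we may assume $r=1$. Write $\cW_i=\cW(P_i,1)$, with coordinates $x_i,y_i$, and let $o_i\in W_i$ be the point at infinity. Choose a maximal set $I$ of indices with $d(P_i,P_j)\ge1$ for all distinct $i,j\in I$, and put
\[
f=\sum_{i\in I}x_i .
\]
The poles of $f:E\to\PP^1_K$ are the $P_i$ with $i\in I$. Let $\cY$ be the normalization of $\PP^1_R$ in the function field of $E$. It is finite over $\PP^1_R$ because $R$ is excellent. It is flat over $\PP^1_R$ because a normal surface is Cohen--Macaulay.

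We claim that for $i\in I$, a neighborhood of $o_i$ in $\cW_i$ is an open subscheme of $\cY$. Let $j\in I\setminus\{i\}$. By \eqref{E:cubic}, the section $P_j$ of $\cW_i$ misses $o_i$, so its coordinates $(\lambda,\mu)$ lie in $R$. The addition formula
\[
x_j=\Bigl(\frac{y_i+\mu}{x_i-\lambda}\Bigr)^2-x_i-\lambda
\]
shows that $x_j$ has no pole along $W_i$. Its only pole on the normal surface $\cW_i$ is therefore $P_j$, and it is regular at $o_i$. Consequently $1/f$ is a unit multiple of $1/x_i$ at $o_i$, and $f$ defines a quasi-finite morphism $U_i\to\PP^1_R$ on a smooth neighborhood $U_i$ of $o_i$. The lift $U_i\to\cY$ is birational and quasi-finite, hence an open immersion by Zariski's main theorem. This proves the claim.

By flatness, $f^{-1}(\infty)\subset\cY$ is supported on the sections $P_i$ with $i\in I$. Every component of $Y$ maps onto $\PP^1_k$, so it contains one of the points $o_i$. Thus $E\cup\bigcup_{i\in I}U_i$ has finite complement in $\cY$. On this open set, $\cY$ is smooth over $\Delta$ and $\omega$ generates $\omega_{\cY/\Delta}$. It follows that the Cohen--Macaulay curve $Y$ is reduced, and that the reflexive sheaf $\omega_{\cY/\Delta}$ is freely generated by $\omega$ everywhere. So $\cY$ is a model of radius $1$, and $Y$ has no tails by Lemma \ref{L:core}. Finally, by \eqref{E:cubic} and the maximality of $I$, every $P_j$ specializes to one of the smooth points $o_i$ with $i\in I$.
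\end{proof}

\section{Construction of $\SM_{1,\cA}(m)$}

\subsection{Stability as a pair of inequalities}

\begin{definition}
A curve of genus one with $n$ smooth marked points is \emph{$\cA$-polarized} if it is Gorenstein and satisfies (S4) and (S5). For such a curve, let $\lev(C)=|\tau(\Sigma)|$, and let $\br(C)$ be the number of connected components of $C^{\nod}$.
\end{definition}

The sheaf $\omega_C$ has total degree $-1$ on a tail, and its degree on a component of $Z$ is the number of tails attached there. So (S5) implies that
\begin{equation}\label{E:marked}
\text{every tail meets $\Sigma$, and every component of $Z$ meets $\tau(\Sigma)$.}
\end{equation}

\begin{lemma}\label{L:stable}
A pointed curve is $(m,\cA)$-stable if and only if it is $\cA$-polarized and $\br(C)\le m<\lev(C)$.
\end{lemma}

\begin{proof}
Stable curves are Gorenstein by Proposition \ref{P:local}, so we may assume that $C$ is $\cA$-polarized. We have $\br(C)=l$ if $Z=Z_l$, and $\br(C)=1$ if $C$ is nodal. Hence (S1) means $\br(C)\le m$.

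By \eqref{E:marked}, the number in (S2) equals $\lev(C)$ for $D=Z$. Any other $D$ contains $Z$, and each tail still contributes to the count: it contributes a marked point if it lies in $D$, and a point of $D\cap\overline{C\setminus D}$ if it does not. Hence (S2) means $\lev(C)>m$.

It remains to deduce (S3) from the two inequalities. Let $\xi$ be a derivation of $\sO_C$ vanishing on $\Sigma$. On the branches at a singular point write $\xi=g_i\,d/ds_i$ with $g_i\in k((s_i))$, and extend $s_i$ and $g_i$ by zero to the other branches. At a node, $\xi(s_i)=g_i$ lies in the complete local ring, so $g_i\in(s_i)$. At an elliptic point, $\xi(s_i^2)=2s_ig_i$ and $\xi(s_i^3)=3s_i^2g_i$ lie in $O_l$. An element of $O_l$ supported on one branch has neither a pole nor a simple zero, so again $g_i\in(s_i)$. In this case $\xi(s_i-s_j)\in O_l$ also gives $g_i'(0)=g_j'(0)$.

Thus $\xi$ is a regular vector field on the normalization that vanishes at all distinguished points. By (S4) and (S5), a component that does not pass through an elliptic point has at least three distinguished points if it is rational, and at least one otherwise. So $\xi$ vanishes on it. If $Z=Z_l$, each line of $Z$ has at least two distinguished points by \eqref{E:marked}, and some line has at least three because $\lev(C)>l$. On that line $\xi=0$. Then $g_i'(0)=0$ for all $i$, so on every line of $Z$ the field $\xi$ has a double zero and a further zero. Hence $\xi=0$.
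\end{proof}

\subsection{The moduli stack}
The conditions defining an $\cA$-polarized curve are open in families. By (F1), these curves form an algebraic stack $\cG$, locally of finite type over $\ZZ[1/6]$, with separated quasi-compact diagonal. Its families are projective by (S5).

\begin{theorem}\label{T:main}
The stack $\SM_{1,\cA}(m)$ is Deligne--Mumford, irreducible, and proper over $\Spec\ZZ[1/6]$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:bounded} and \ref{L:open} below, $\SM_{1,\cA}(m)$ is an open substack of $\cG$ and is of finite type. The space in (S3) is the Lie algebra of the automorphism group of the pointed curve. So the diagonal is unramified and the stack is Deligne--Mumford.

The open substack $\mathcal M_{1,n}$ is irreducible. Indeed, it is the image of an open subset of the $(n-1)$-fold fiber power of the Weierstrass family over $\Spec\ZZ[1/6,\alpha,\beta,(4\alpha^3+27\beta^2)^{-1}]$. It is dense by Lemma \ref{L:smooth}, so $\SM_{1,\cA}(m)$ is irreducible.

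For properness we apply (F2) with $\mathcal U=\mathcal M_{1,n}$. Given $(E,p_1,\dots,p_n)$ over $K$, the number $r_m$ of \eqref{E:radius} satisfies $0<r_m\le\rho$. By \eqref{E:distance}, it belongs to $|K^*|$ once we adjoin a fourth or a sixth root of $t$. Parts (1) and (2) of Theorem \ref{T:valuative} then give a stable limit. Parts (1) and (3) show that isomorphisms of generic fibers extend.
\end{proof}

\begin{lemma}[Boundedness]\label{L:bounded}
The stack $\cG$ is of finite type over $\ZZ[1/6]$.
\end{lemma}

\begin{proof}
An $\cA$-polarized curve has at most $n$ components, because $\omega_C(\sum p_i)$ is ample of degree $n$. Its core therefore occurs in one of finitely many flat families of finite type: the Weierstrass family, or a ring or a curve $Z_l$ with at most $n$ components, defined over $\ZZ[1/6]$ by its gluing conditions. The curve is recovered from its core by attaching a line at a smooth point fewer than $n$ times, and then choosing $n$ smooth points. Each choice is parametrized by the smooth locus of the preceding family. So a scheme of finite type surjects onto $\cG$.
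\end{proof}

\begin{lemma}[Openness]\label{L:open}
The conditions $\br\le m$ and $\lev>m$ are open on $\cG$.
\end{lemma}

\begin{proof}
Let $\pi:\cC\to S$ be a family in $\cG$. We may assume that $S$ is reduced and noetherian. Then $\pi_*\omega_{\cC/S}$ is invertible and commutes with base change, and after shrinking $S$ it has a generator. Let $B\subset\cC$ be the union of the zero locus of this generator and the marked sections. By Lemma \ref{L:core} and \eqref{E:marked}, $\lev$ counts the connected components of the geometric fibers of $B$, and each such component contains a marking. Likewise, $\br$ counts those of the open set $\cC^{\nod}$ on which $\pi$ is at worst nodal. Both functions are constructible by (F3). So it suffices to show, for $S=\Delta$, that specialization cannot increase $\lev$ or decrease $\br$. After a finite extension of $K$, we may assume that all the connected components in question are defined over $K$.

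The closure of a connected component of $B_K$ is connected and proper over the complete ring $R$, so its special fiber is connected. Thus markings that lie in one component of $B_K$ remain in one component of $B_k$, and $\lev$ does not increase.

Let $e$ be an idempotent function on $\cC^{\nod}_K$, and take the least $j\ge0$ such that $g=t^je$ is regular on $\cC^{\nod}$. If $j>0$, then $g^2=t^jg$ forces $g$ to vanish on the reduced special fiber, contrary to minimality. So idempotents extend, and the connected components of $\cC^{\nod}_K$ have disjoint open closures in $\cC^{\nod}$. Each closure contains the generic point of a component of $C$, since $\cC$ is proper. Thus $\br$ does not decrease.
\end{proof}

\begin{lemma}[Smoothability]\label{L:smooth}
Every $\cA$-polarized curve is the special fiber of a family over $k[[t]]$ whose generic fiber is smooth with distinct markings.
\end{lemma}

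\begin{proof}
A nodal core is smoothable. To smooth $Z_l$, take $E:y^2=x^3+1$ over $k((t))$, with $\omega=dx/2y$, and distinct points $P_1,\dots,P_l\in E(k)$. Then $\rho=1$ and $d(P_i,P_j)=1$ for $i\ne j$. Apply Proposition \ref{P:model} with $r=|t|$. The special fiber has no tails and is not nodal, and by Corollary \ref{C:distance} each of its components contains exactly one $\bar P_i$. So it is $Z_l$.

Blowing up a smooth point of the special fiber of a model attaches a line at that point. Starting from a smoothing of the core, we thus obtain a smoothing of the whole curve. The markings lift to distinct sections by Hensel's lemma.
\end{proof}

\subsection{Valuative criterion for $\SM_{1,\cA}(m)$}
Let $E$ and $\omega$ be as in Section 2, and let $p_1,\dots,p_n\in E(K)$ be distinct. We call a model \emph{$\cA$-polarized} or \emph{$(m,\cA)$-stable} if $(C,\bar p_1,\dots,\bar p_n)$ is.

\begin{theorem}\label{T:valuative}
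With this notation, the following hold.
\begin{itemize}
\item[(1)] An $\cA$-polarized model is $(m,\cA)$-stable if and only if its radius is $r_m$.
\item[(2)] \textup{(Existence)} For every $r\in|K^*|$ with $r\le\rho$, there is an $\cA$-polarized model of radius $r$.
\item[(3)] \textup{(Uniqueness)} The identity of $E$ extends to an isomorphism between any two $\cA$-polarized models of the same radius.
\end{itemize}
\end{theorem}

\subsubsection{The radius of a stable limit}
Let $\cC$ be $\cA$-polarized of radius $r$. By Corollary \ref{C:distance}(1), we have $\lev(C)>m$ if and only if some $m+1$ markings have all their mutual distances $\ge r$. This says that $r_m\ge r$. Every connected component of $C^{\nod}$ contains a marking, by \eqref{E:marked}. So Corollary \ref{C:distance}(2) shows in the same way that $\br(C)>m$ if and only if $r_m>r$. Part (1) now follows from Lemma \ref{L:stable}.\qed

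\subsubsection{Existence of limits}
Start with the model of Proposition \ref{P:model} for the points $p_i$. Suppose that the markings $p_j$, $j\in J$, that specialize to some point $c$ have total weight $>1$. Then $|J|\ge2$. Let $z$ be a local equation at $c$ of one of these sections, and let $e\ge1$ be the least valuation of the elements $z(p_j)\in R$, $j\in J$. Blow up the subscheme supported at $c$ with ideal $(z,t^e)$.

Since $z$ is an \'etale coordinate, the blow-up is \'etale locally covered by the charts $\Spec R[z/t^e]$ and $\Spec R[z,w]/(zw-t^e)$. So the special fiber acquires one line, with coordinate $z/t^e$, attached at $c$ by a node. We obtain a model with the same core, hence with the same radius. The sections $p_j$, $j\in J$, meet the new line at smooth points, and by the choice of $e$ they do not all meet it at the same point. Each such step increases $|\Sigma|$, so after fewer than $n$ steps (S4) holds.

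We check (S5). Each component of the core carries a marking or a tail, so $\omega_C(\sum a_i\bar p_i)$ has positive degree on it. Each new line has at least three distinguished points. If it has only one node, it was never blown up again, and the degree on it is $\sum_{j\in J}a_j-1>0$. If it has two or more nodes, the degree is positive because of the third distinguished point. This proves (2).\qed

\subsubsection{Uniqueness of limits}\label{S:unique}
Let $\cC$ and $\cC'$ be $\cA$-polarized models of radius $r$. For $N>0$ with all $Na_i\in\ZZ$, put $\sL_N=\omega_{\cC/\Delta}^{\otimes N}(\sum Na_ip_i)$, and define $\sL_N'$ on $\cC'$ in the same way. We will show that
\[
H^0(\cC,\sL_N)\subset H^0(\cC',\sL'_N)
\]
as spaces of pluridifferentials on $E$. By symmetry the two are then equal, and ampleness gives $\cC=\Proj\bigoplus_NH^0(\cC,\sL_N)=\cC'$.

Since $\cC'$ is normal, it is enough to show that a section of $\sL_N$ is regular at the generic point $\gamma$ of each component of $C'$. The ring $V=\sO_{\cC',\gamma}$ is a discrete valuation ring with uniformizer $t$, and the stalk of $\sL'_N$ at $\gamma$ is $\Omega_{V/R}^{\otimes N}$. Let $c\in C$ be the center of $V$ on $\cC$.

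We first note that $c$ is not an elliptic point. By \eqref{E:marked}, there is a marking $p_i$ such that $\tau(\bar p_i)$ and $\tau(\gamma)$ lie on the same component of the core of $C'$. Both models map to $\cW(p_i,r)$ by Proposition \ref{P:projection}, and $c$ and $\gamma$ have the same image, namely the center of $V$. The proposition shows that $\gamma$ maps into the smooth locus, whereas an elliptic point of $C$ would map to the cusp.

So $c$ is a smooth point or a node of $C$. In the first case, let $z$ be an \'etale coordinate at $c$, and let $z_j$, $j\in J$, be local equations of the marked sections through $c$. Then $\sL_N$ is generated at $c$ by
\[
(dz)^{N(1-\sum_{j\in J}a_j)}\prod_{j\in J}(dz_j/z_j)^{Na_j},
\]
and all the exponents are nonnegative by (S4). In the second case, replace $\sO_{\cC,c}$ and $V$ by their strict henselizations. Then $\sL_N$ is generated by $(dz/z)^N$, where $zw=t^e$ is an equation of the node. Any nonzero $h\in V$ is a power of $t$ times a unit $v$, so $dh$ and $dh/h=dv/v$ both lie in $\Omega_{V/R}$. In either case, therefore, the generator lies in $\Omega_{V/R}^{\otimes N}$. This proves (3), and completes the proofs of Theorems \ref{T:valuative} and \ref{T:main}.\qed

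\appendix
\section{Gorenstein singularities in genus at most one}

\begin{lemma}\label{L:equations}
The ring $O_l$ of \eqref{E:ring} is the complete local ring of the elliptic $l$-fold point.
\end{lemma}

\begin{proof}
The ring $O_l$ is the completion of a graded ring, of dimension $l-1$ in degree one and of dimension $l$ in each higher degree. Take
\[
(x,y)=(s_1^2,s_1^3)\ \ (l=1),\quad (x,y)=(s_1-s_2,s_1^2)\ \ (l=2),\quad x_i=s_i-s_l\ \ (l\ge3),
\]
with $(x,y)=(x_1,x_2)$ for $l=3$. These elements satisfy the equations in the introduction. They also generate $O_l$. This is clear for $l=1$, and in degree one. The part of degree $j\ge2$ is spanned by $x^j$ and $x^{j-2}y$ if $l=2$, and by the $x_i^j$ and $x_1^{j-1}x_2$ if $l\ge3$.

For $l\le3$ there are no further relations, because the plane curve is reduced and we have parametrized all its branches. For $l\ge4$, the given quadrics identify all monomials of degree $j\ge2$ other than the $l-1$ pure powers. The quotient has dimension at most $l$ in degree $j$, so again there are no further relations.
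\end{proof}

\begin{proposition}\label{P:local}
Let $q$ be a singular point of a curve $C$ of genus $g\le1$. Then $C$ is Gorenstein at $q$ if and only if $q$ is a node or an elliptic point. In the second case $g=1$, and in the coordinates \eqref{E:ring} the dualizing module is generated by $(ds_i/s_i^2)_i$.
\end{proposition}

\begin{proof}
Let $(O,\fm)$ be the complete local ring at $q$, and let $\prod_{i=1}^lk[[s_i]]$ be its normalization. Put $\fn=\prod_i(s_i)$ and $O'=k+\fn\supset O$. The partial normalization of $C$ given by $O'$ is connected of genus $g-\dim O'/O$, so $\dim O'/O\le g\le1$. Let $\Lambda\supset\Lambda'$ be the dualizing modules of $O$ and $O'$. By (F4), $\Lambda'$ consists of the differentials with at most simple poles and total residue zero, and $\dim\Lambda/\Lambda'=\dim O'/O$.

Suppose that $O=O'$, so that $l\ge2$. Taking residues maps $\Lambda/\fm\Lambda$ onto a space of dimension $l-1$. So $\Lambda$ can be free of rank one only if $l=2$. In that case $q$ is a node, which is Gorenstein.

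Suppose that $\dim O'/O=1$, so that $g=1$. We cannot have $\fm+\fn^2=\fn$, for then $O\to O'$ would be surjective on cotangent spaces, and hence surjective. Since $\fm$ has codimension one in $\fn$, it follows that $\fm\supset\fn^2$. Thus
\[
O=\Bigl\{f\in O':\sum_i c_if_i'(0)=0\Bigr\}
\]
for some $c_i\in k$, not all zero, and $\Lambda=\Lambda'\oplus k\theta$ with $\theta=(c_i\,ds_i/s_i^2)_i$. If $\Lambda$ is free of rank one, then $\Lambda'$ is its unique maximal submodule, so $\theta$ generates $\Lambda$. No $c_i$ can then vanish, and rescaling the $s_i$ gives $O=O_l$. Conversely, if all $c_i=1$, then $\fm\theta=\Lambda'$, so $\theta$ freely generates $\Lambda$. Lemma \ref{L:equations} completes the proof.
\end{proof}

\end{document}
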